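\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\pt}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\bu}{\mathbf u}
\newcommand{\bU}{\mathbf U}
\newcommand{\bF}{\mathbf F}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}

\title[Zakharov system on the line]{Final state problem for the one dimensional Zakharov system with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
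We construct modified wave operators for the Zakharov system on the line. The final data are two acoustic pulses and a Schr\"odinger profile whose velocities avoid the speed of sound. Their size is arbitrary, and both subsonic and supersonic velocities are allowed. The solution has a complete asymptotic expansion, which determines it uniquely. The main step is an energy estimate showing that the parametric instability of a supersonic wave causes at most polynomial growth.

\section{Introduction}

We consider the Zakharov system in one space dimension:
\begin{equation}\label{Z0}
i\pt_tu+\tfrac12\pt_x^2u=nu,\qquad \pt_t^2n-\pt_x^2n=\pt_x^2|u|^2,\qquad t,x\in\R,
\end{equation}
where $u$ is complex valued and $n$ is real valued. Zakharov \cite{Za} derived it as a model for Langmuir waves in a plasma. The function $u$ is the envelope of the electric field, $n$ is the fluctuation of the ion density, and the speed of sound is one. As in \cite{CHT}, we write $n=n_++n_-$ and use the first order form
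\begin{equation}\label{Z}
i\pt_tu+\tfrac12\pt_x^2u=nu,\qquad
(\pt_t+\sigma\pt_x)n_\sigma=-\tfrac\sigma2\pt_x|u|^2,\qquad\sigma=\pm1.
\end{equation}
We put $\bu=(u,n_+,n_-)$ and $X^k=H^k\times H^{k-1}\times H^{k-1}$. The energy space is $X^1$. Our aim is to find solutions of \eqref{Z} with prescribed dispersive behavior as $t\to+\infty$.

We first review the scattering theory of the Zakharov system. In three dimensions, Ozawa-Tsutsumi \cite{OT} constructed wave operators under restrictions on the size or the Fourier support of the final data, and Shimomura \cite{Sh} removed these restrictions. Ginibre-Velo \cite{GV} enlarged the class of data, and treated two dimensions when the acoustic final data vanish. Small data scattering in three dimensions is due to Guo-Nakanishi \cite{GN} and Hani-Pusateri-Shatah \cite{HPS}. In one dimension the Cauchy problem is globally well-posed \cite{SS,GTV,CHT}, Mart\'inez \cite{Ma} proved local decay results, and Rialland \cite{Ri} constructed multi-solitons. We know of no earlier construction of wave operators in one dimension, even for small data.

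The subsonic limit of \eqref{Z0} is the cubic nonlinear Schr\"odinger equation. For that equation Ozawa \cite{O} constructed modified wave operators for small data; see also Hayashi-Naumkin \cite{HN}. Kawamoto-Mizutani \cite{KM} treated large data in the defocusing case, and Jendrej-Salvi \cite{JS} obtained higher order expansions of small solutions. Segata \cite{Se} solved the final state problem in the presence of a repulsive delta potential. His scheme is to take the leading term of the linear flow with the potential, to correct its phase, and to solve for the remainder from $t=\infty$. The amplitude of the leading term is a distorted Fourier transform, which vanishes at the threshold. See Masaki-Murphy-Segata \cite{MMS} for the corresponding Cauchy problem.

We likewise correct the phase and solve \eqref{Z} from $t=\infty$. On the line a free acoustic wave $N_+(x-t)+N_-(x+t)$ does not decay. It acts on $u$ as a pair of localized potentials, whose thresholds are the sonic velocities $\xi=\pm1$. We therefore look for $u$ with $|u|\approx t^{-1/2}|g(x/t)|$, where $g$ vanishes at $\pm1$. Such a wave drives the density $-t^{-1}|g(\xi)|^2/(1-\xi^2)$, $\xi=x/t$, which is a long range potential. This leads to the profiles
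\begin{align*}
u_{ap}(t,x)&=t^{-1/2}g(\xi)\exp\Big(\frac{ix^2}{2t}+i\gamma(\xi)\log t\Big),\qquad
\gamma(\xi)=\frac{|g(\xi)|^2}{1-\xi^2},\\
n_{\sigma,ap}(t,x)&=N_\sigma(x-\sigma t)+\frac{\sigma|g(\xi)|^2}{2t(\xi-\sigma)}.
\end{align*}

\begin{thm}\label{main}
Let $g\in C_0^\infty(\R\setminus\{-1,1\})$, and let $N_\pm\in\mathcal S(\R)$ be real valued. Then \eqref{Z} has a global solution $\bu\in C(\R;X^2)$ such that, for every $\alpha<1$ and all $t\ge1$,
\[
\|u-u_{ap}\|_{H^2}+t^{1/2}\|u-u_{ap}\|_{L^\infty}
+\sum_\sigma\|n_\sigma-n_{\sigma,ap}\|_{H^1}\lesssim t^{-\alpha}.
\]
\end{thm}

The triple $(u_{ap},n_{+,ap},n_{-,ap})$ is the first member $\bU_0$ of a sequence of approximate solutions $\bU_K$, which are computed from $g$ and $N_\pm$ in Proposition \ref{app}.

\begin{thm}\label{uniq}
The solution in Theorem \ref{main} can be chosen so that
\[
\|\bu(t)-\bU_K(t)\|_{X^2}\lesssim t^{-K-\alpha}\qquad(t\ge1)
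\]
for every integer $K\ge0$ and every $\alpha<1$. There is an integer $K_0=K_0(g,N_\pm)$ such that $\bu$ is the only solution in $C(\R;X^1)$ with $\|\bu(t)-\bU_{K_0}(t)\|_{X^1}=O(t^{-K_0})$ as $t\to+\infty$.
\end{thm}

\begin{rem}
Thus the modified wave operator $(g,N_+,N_-)\mapsto\bu(0)$ is well defined on a dense subset of $(L^2)^3$, without any size restriction. The phase has the focusing sign for $|\xi|<1$ and the defocusing sign for $|\xi|>1$. It cannot be omitted, because $e^{i\gamma\log t}g$ has no limit in $L^2$ unless $g=0$. The case $t\to-\infty$ follows from the symmetry $(u,n_\pm)(t)\mapsto(\bar u,n_\mp)(-t)$.
\end{rem}

\begin{rem}
Some vanishing of $g$ at $\pm1$ is needed for these formulas, since $n_{\sigma,ap}\notin L^2$ if $g(\sigma)\ne0$. We assume vanishing in a neighborhood, so that the leading term feels the pulses only through negligible errors. We do not treat finite order vanishing, and we do not claim asymptotic completeness.
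\end{rem}

The difficulty lies in the estimate of the remainder. For the cubic equation, the coefficients of the linearized equation are $O(t^{-1})$. For \eqref{Z} they are only $O(t^{-1/2})$, so Gronwall's inequality gives a factor $e^{C\sqrt t}$, however small $g$ is. This reflects a real instability. An acoustic wave of wave number $\kappa$ and speed $\sigma$ is in resonance with $u_{ap}$ at points where
\begin{equation}\label{res}
\kappa+2(\xi-\sigma)=0.
\end{equation}
If $\sigma\xi>1$, the linearized system with frozen coefficients then has the growth rate $t^{-1/2}|g(\xi)|(|\xi|-1)^{1/2}$. However, $\xi=x/t$ changes along an acoustic ray, so a wave packet stays in resonance only for a time of order $\sqrt t$. Its total gain should therefore be bounded. This mechanism is known in plasma physics from the work of Rosenbluth \cite{Ro}.

We turn it into a proof by means of a quadratic form which combines a normal form correction, as in Shatah \cite{Sha}, with a bounded monotone weight in the variable $\sqrt t\,(\kappa+2(\xi-\sigma))$. The weight is a phase space version of Alinhac's ghost weight \cite{Al}. We add this form to a localized combination of energy, momentum and mass, of the kind used by Martel-Merle-Tsai \cite{MMT}. A time dependent weight on the mass appears also in \cite{KM}. Solving backward from a sequence of large times goes back to Merle \cite{Me}.

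We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2$, and $\langle a\rangle=(1+a^2)^{1/2}$. The notation $A\lesssim B$ means $A\le CB$. By $O(t^{a+})$ we mean $O(t^{a+\varepsilon})$ for every $\varepsilon>0$. Throughout, $\xi=x/t$ and $\Sigma=\supp g$.

Section 2 contains the approximate solutions. In Section 3 we prove the energy estimate, up to a lemma on the acoustic energy which is proved in Section 4. Theorems \ref{main} and \ref{uniq} are proved in Section 5. The Appendix contains the derivation of an energy identity.

\section{Approximate solutions}

We use the following known result \cite{SS,GTV}.

\begin{lem}\label{wp}
Let $k\ge1$ be an integer. For data in $X^k$ at any initial time, \eqref{Z} has a global solution in $C(\R;X^k)$, which does not depend on $k$. It depends continuously on the data in $X^1$, uniformly on bounded time intervals.
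\end{lem}

The cited papers treat \eqref{Z0}. The components $n_\pm$ are recovered from the transport equations, whose sources belong to $C(\R;H^{k-1})$. By a solution we always mean one given by Lemma \ref{wp}.

For a triple $\bU=(U,\cN_+,\cN_-)$ we put $\cN=\cN_++\cN_-$ and define the residual $\bF=(F_0,F_+,F_-)$ by
\[
F_0=(i\pt_t+\tfrac12\pt_x^2-\cN)U,\qquad
F_\sigma=(\pt_t+\sigma\pt_x)\cN_\sigma+\tfrac\sigma2\pt_x|U|^2 .
\]
Let $\mathcal P$ be the space of polynomials in $\tau$ whose coefficients are smooth functions of $\xi$ supported in $\Sigma$. Let $\mathcal Q$ be the space of polynomials in $\tau$ whose coefficients $f$ are real, smooth, and satisfy $|\pt_\xi^kf|\lesssim\langle\xi\rangle^{-1-k}$ for all $k$.

\begin{prop}\label{app}
There are $a_j\in\mathcal P$ and $\nu_{\sigma,j}\in\mathcal Q$ $(j\ge0)$, with $a_0=g$ and $\nu_{\sigma,0}=\sigma|g|^2/(2(\xi-\sigma))$, having the following property. Put $\tau=\log t$ and define $\bU_K$ by
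\begin{align*}
U&=t^{-1/2}e^{\frac{ix^2}{2t}+i\gamma(\xi)\tau}\sum_{j=0}^Kt^{-j}a_j(\tau,\xi),\\
\cN_\sigma&=N_\sigma(x-\sigma t)+\sum_{j=0}^Kt^{-1-j}\nu_{\sigma,j}(\tau,\xi).
\end{align*}
Then the residual of $\bU_K$ satisfies, for every $k$,
\begin{equation}\label{resid}
\|\bF\|_{X^k}+\|\pt_t\bF\|_{X^k}=O(t^{-K-2+}).
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition \ref{app}]
We use the identity
\[
(i\pt_t+\tfrac12\pt_x^2)\big[t^{-1/2}e^{\frac{ix^2}{2t}}b(t,\xi)\big]
=t^{-1/2}e^{\frac{ix^2}{2t}}\Big(i\pt_tb+\frac1{2t^2}\pt_\xi^2b\Big).
\]
Put $\nu_j=\nu_{+,j}+\nu_{-,j}$ and $\rho_j=\sum_{k+l=j}a_k\bar a_l$, and note that $\nu_0=-\gamma$. We set aside the products $N_\sigma(x-\sigma t)U$ and compare powers of $t$. The equations of order $j$ are
\begin{gather}
i(\pt_\tau-j)a_j-\nu_jg=q_j:=\sum_{k=1}^{j-1}\nu_ka_{j-k}-\tfrac12(\pt_\xi+i\tau\gamma')^2a_{j-1},\label{rec1}\\
\big(\pt_\tau-1-j-(\xi-\sigma)\pt_\xi\big)\nu_{\sigma,j}=-\tfrac\sigma2\pt_\xi\rho_j.\label{rec2}
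\end{gather}
Here \eqref{rec1} is required for $j\ge1$ only, and \eqref{rec2} holds for $j=0$ by direct calculation.

Let $j\ge1$, and suppose that the terms of lower order are known. Then $q_j\in\mathcal P$. The operator $\pt_\tau-j$ is invertible on polynomials. We define, in this order,
\begin{align*}
a_j^0&=-i(\pt_\tau-j)^{-1}q_j,\qquad
\rho_j=2\re(\bar ga_j^0)+\sum_{k=1}^{j-1}a_k\bar a_{j-k},\\
\nu_{\sigma,j}&=\frac\sigma2\int_0^\infty e^{-(1+j)r}(\pt_\xi\rho_j)\big(\tau+r,\sigma+e^{-r}(\xi-\sigma)\big)\,dr,\\
a_j&=a_j^0-ig(\pt_\tau-j)^{-1}\nu_j.
\end{align*}
Since $\nu_j$ is real, $\re(\bar ga_j)=\re(\bar ga_j^0)$. So the two definitions of $\rho_j$ agree, and \eqref{rec1} and \eqref{rec2} hold. The set $\Sigma$ is compact and does not contain $\sigma$. Hence the integrand vanishes unless $e^r$ is comparable to $|\xi-\sigma|$. This shows that $\nu_{\sigma,j}\in\mathcal Q$, and then $a_j\in\mathcal P$.

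The products $N_\sigma(x-\sigma t)U$ and their derivatives decay faster than any power of $t$, since $\Sigma$ avoids $\pm1$. The other terms of $F_0$ have the form $t^{-3/2-j}e^{ix^2/2t+i\gamma\tau}f$, and those of $F_\sigma$ have the form $t^{-2-j}f$, with $j\ge K+1$ and $f\in\mathcal P$. This gives \eqref{resid}.
\end{proof}

The same formulas show that, for $K'>K$,
\begin{equation}\label{diffK}
\|\bU_{K'}-\bU_K\|_{X^2}=O(t^{-K-1+}),
\end{equation}
and that the first component of this difference is $O(t^{-K-3/2+})$ in $L^\infty$.

\section{Energy estimates}

In Sections 3 and 4 all constants depend only on $g$ and $N_\pm$. Fix $R>1$ with $\Sigma\subset(-R,R)$. Choose $\chi_0,\chi,\chi_1\in C_0^\infty((-R,R)\setminus\{\pm1\})$ with values in $[0,1]$, such that $\chi_0=1$ near $\Sigma$, $\chi=1$ on $\supp\chi_0$, and $\chi_1=1$ on $\supp\chi$. Choose a real $\Theta\in C_0^\infty(\R)$ with $\Theta=\xi^2/2$ on $[-R,R]$. Put
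\begin{gather*}
\omega=1-\chi_0(\xi),\qquad\mu=\omega^2+t^{-1},\\
\Phi=t\Theta(\xi)+\gamma(\xi)\log t,\qquad c=\pt_x\Phi,\qquad\cD=\pt_t+c\pt_x .
\end{gather*}
The functions $c$ and $\pt_t\Phi$ are bounded, and
\begin{gather}
|c_t|+|c_x|\lesssim t^{-1},\qquad|c_{xxx}|\lesssim t^{-3},\qquad|c-\sigma|\lesssim|\xi-\sigma|,\label{cb}\\
\pt_t\Phi+\tfrac12c^2=e(\xi)+t^{-1}\gamma+\tfrac12t^{-2}(\gamma'\log t)^2,\notag
\end{gather}
where $e=\Theta-\xi\Theta'+\frac12(\Theta')^2\in C_0^\infty$ vanishes on $[-R,R]$.

For a triple $\bU$ we define
\begin{gather*}
A=e^{-i\Phi}U=t^{-1/2}g(\xi)+A_1,\qquad V=\cN+\pt_t\Phi+\tfrac12c^2=V_0+V_1,\\
V_0=N_+(x-t)+N_-(x+t)+e(\xi).
\end{gather*}
We call $\bU$ \emph{admissible} on a time interval if it is continuous in $X^2$ and $C^1$ in $(L^2)^3$, its residual is continuous in $X^1$, and
\begin{equation}\label{adm}
\begin{gathered}
\|A_1\|_{L^\infty}\le t^{-5/4},\qquad\|V_1\|_{L^\infty}\le t^{-3/2},\\
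\|\nabla_{t,x}A_1\|+\|\nabla_{t,x}V_1\|\le t^{-7/4}.
\end{gathered}
\end{equation}
For $\bU_K$ the three left hand sides are $O(t^{-3/2+})$, $O(t^{-2+})$ and $O(t^{-2+})$. So every $\bU_K$ is admissible for large $t$, with room to spare.

Given a solution $\bu$ and an admissible $\bU$, we write
\[
u=U+e^{i\Phi}w,\quad n_\sigma=\cN_\sigma+m_\sigma,\quad m=m_++m_-,\quad\varrho=|w|^2+2\re(\bar Aw).
\]
With $f_0=-e^{-i\Phi}F_0$ and $f_\sigma=-F_\sigma$, the equations become
\begin{gather}
i(\cD+\tfrac12c_x)w=J+f_0,\qquad J=-\tfrac12w_{xx}+(V+m)w+mA,\label{weq}\\
(\pt_t+\sigma\pt_x)m_\sigma=-\tfrac\sigma2\varrho_x+f_\sigma.\label{meq}
\end{gather}
We measure the remainder by
\[
Z(t)^2=\|w_x\|^2+\|\mu^{1/2}w\|^2+\|m_+\|^2+\|m_-\|^2 .
\]
Then
\begin{equation}\label{Zb}
Z\lesssim\|\bu-\bU\|_{X^1}\lesssim t^{1/2}Z,\qquad\|w\|\le t^{1/2}Z,\qquad\|w\|_{L^\infty}\lesssim t^{1/4}Z.
\end{equation}

\begin{prop}\label{stab}
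There are $C_0,T_0>1$, depending only on $g$ and $N_\pm$, with the following property. Let $\bU$ be admissible on $[t_1,t_2]\subset[T_0,\infty)$. Let $\bu\in C([t_1,t_2];X^1)$ be a solution with $Z(t)\le t^{-2}$ on this interval. Then
\begin{equation}\label{stabe}
Z(t_1)\le C_0\Big(\frac{t_2}{t_1}\Big)^{C_0}Z(t_2)+C_0\int_{t_1}^{t_2}\Big(\frac t{t_1}\Big)^{C_0}\|\bF(t)\|_{X^1}\,dt.
\end{equation}
\end{prop}

By Lemma \ref{wp} and approximation, it suffices to consider solutions in $C([t_1,t_2];X^2)$ with $Z\le2t^{-2}$. We assume this until the end of Section 4, and put
\[
\cR=t^{-1}Z+\|\bF\|_{X^1}.
\]
From \eqref{adm} and \eqref{Zb} we obtain
\begin{equation}\label{nl}
\|\varrho\|\lesssim Z,\qquad
\|mw\|+\|mA_1\|+\|\pt_x|w|^2\|+\|\pt_x(\bar A_1w)\|\lesssim t^{-1}Z .
\end{equation}
The proposition rests on two lemmas. The first concerns
\[
E_0=\int\Big(\tfrac12|w_x|^2+V|w|^2+m\varrho+\sum_\sigma(1-\sigma c)m_\sigma^2\Big)dx .
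\]

\begin{lem}\label{local}
We have
\[
\Big|\frac{dE_0}{dt}\Big|+\Big|\frac d{dt}\|\mu^{1/2}w\|^2\Big|+\sum_\sigma\Big|\frac d{dt}\|\omega m_\sigma\|^2\Big|\lesssim\cR Z.
\]
\end{lem}

The coefficient $1-\sigma c$ in $E_0$ is negative in the supersonic region. The second lemma supplies the missing positivity.

\begin{lem}\label{acoustic}
For $\sigma=\pm1$ there is a real quadratic form $I_\sigma(t)$ in $(w,m_+,m_-)$ such that $|I_\sigma|\lesssim Z^2$ and
\[
\|m_\sigma\|^2\le I_\sigma+C\|\mu^{1/2}w\|^2+Ct^{-1/2}Z^2,\qquad
\frac{dI_\sigma}{dt}\ge-C\cR Z .
\]
\end{lem}

Lemma \ref{acoustic} is proved in Section 4.

\begin{proof}[Proof of Lemma \ref{local}]
In the Appendix we derive the identity
\begin{equation}\label{id}
\begin{aligned}
\frac{dE_0}{dt}=\int\Big[&-c_x|w_x|^2+\big(\tfrac14c_{xxx}+\cD V\big)|w|^2-c_xm\varrho\\
&+2m\re\big(w(\cD+\tfrac12c_x)\bar A\big)-\sum_\sigma(\sigma c_t+c_x)m_\sigma^2\\
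&+2\im(\bar Jf_0)+\sum_\sigma f_\sigma\big(\varrho+2(1-\sigma c)m_\sigma\big)\Big]dx .
\end{aligned}
\end{equation}
By \eqref{cb},
\[
|\cD N_\sigma(x-\sigma t)|=|(c-\sigma)N_\sigma'(x-\sigma t)|\lesssim t^{-1}|x-\sigma t|\,|N_\sigma'(x-\sigma t)|.
\]
Also $|\cD e(\xi)|\lesssim t^{-1}$. On $\supp\chi_0$ the function $e$ vanishes and the pulses decay faster than any power of $t$. Off this set $\omega=1$. Hence
\begin{equation}\label{Vb}
|V|\lesssim\mu,\qquad|\cD V_0|\lesssim t^{-1}\mu .
\end{equation}
Next, \eqref{adm} and \eqref{Zb} give
\begin{gather*}
\int|\cD V_1||w|^2dx\lesssim t^{-7/4}\|w\|\|w\|_{L^\infty}\lesssim t^{-1}Z^2,\\
\|w(\cD+\tfrac12c_x)\bar A\|\lesssim t^{-3/2}\|w\|+t^{-7/4}\|w\|_{L^\infty}\lesssim t^{-1}Z.
\end{gather*}
Together with \eqref{cb} and \eqref{nl}, these bound the first two lines of \eqref{id} by $Ct^{-1}Z^2$. After one integration by parts in $\int\bar w_{xx}f_0$, the last line is bounded by $C\|\bF\|_{X^1}Z$.

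From \eqref{weq} we have
\[
\frac d{dt}\|\mu^{1/2}w\|^2=\int\Big[(\cD\mu)|w|^2+\mu_x\im(\bar ww_x)+2\mu\im\big(\bar w(mA+f_0)\big)\Big]dx .
\]
Since $c=\xi$ on $\supp\chi_0'$, we have $\cD\mu=-t^{-2}$. Moreover $|\mu_x|\lesssim t^{-1}\omega$. Since $\omega g=0$, we also have $\mu^{1/2}|A|\lesssim t^{-1}$. This gives the second bound.

Finally, $\omega g=0$ and \eqref{nl} imply $\|\omega\varrho_x\|\lesssim t^{-1}Z$. The last bound now follows from \eqref{meq} and $|(\pt_t+\sigma\pt_x)\omega|\lesssim t^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stab}]
By \eqref{nl}, \eqref{Vb} and $|A|\lesssim t^{-1/2}$, we have $|E_0|\lesssim Z^2$ and
\[
E_0\ge\tfrac12\|w_x\|^2-C\|\mu^{1/2}w\|^2-C\sum_\sigma\|m_\sigma\|^2-Ct^{-1}Z^2 .
\]
Put $E=E_0+\Lambda_1(I_++I_-)+\Lambda_2\|\mu^{1/2}w\|^2$. We choose $\Lambda_1$, then $\Lambda_2$, and then $T_0$ large. Lemma \ref{acoustic} shows that $E$ is comparable to $Z^2$ for $t\ge T_0$. The two lemmas give
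\[
\frac{dE}{dt}\ge-Ct^{-1}E-C\|\bF\|_{X^1}E^{1/2}.
\]
Integrating backward from $t_2$, we obtain \eqref{stabe}.
\end{proof}

\section{Control of the acoustic energy}

In this section we prove Lemma \ref{acoustic}. We use $(t,\xi)$ as coordinates, and norms of functions of $\xi$ are taken in $L^2(d\xi)$. Put
\begin{gather*}
h=t^{-1/2},\qquad p=-it^{-1}\pt_\xi,\qquad\theta=t^{-1}\gamma'(\xi)\log t,\\
W=t^{1/2}\chi_1(\xi)w(t,t\xi),\qquad M_\sigma=t^{1/2}\chi_1(\xi)m_\sigma(t,t\xi).
\end{gather*}
Then $h\|W\|\le\|\mu^{1/2}w\|$ and $\|pW\|+\|M_\sigma\|\lesssim Z$. On $\supp\chi_1$ we have $c=\xi+\theta$ and $|V|\lesssim t^{-3/2}$. Hence \eqref{weq}, \eqref{meq} and \eqref{nl} yield
\begin{align}
i\pt_tW&=(\tfrac12p^2+\theta p)W+hg(M_++M_-)+R_0,\label{Weq}\\
\pt_tM_\sigma&=i(\xi-\sigma)pM_\sigma-\sigma h\re(i\bar gpW)+R_\sigma,\label{Meq}
\end{align}
where $R_0,R_\pm$ are supported in $\supp\chi_1$ and $\|R_0\|+\|R_\pm\|\lesssim\cR$. These remainders include the commutators with $\chi_1$ and $g$. Note that $ip$ is a real operator.

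Let $\Op_\varepsilon(q)=q^w(\xi,-i\varepsilon\pt_\xi)$ be the Weyl quantization. For an order function $\mathfrak m$, let $S(\mathfrak m)$ be the class of scalar or matrix symbols all of whose derivatives are $O(\mathfrak m)$, uniformly in $t$. We use the following facts \cite[Chapter 4]{Zw}.
\begin{itemize}
\item[(a)] If $q\in S(1)$, then $\Op_\varepsilon(q)$ is uniformly bounded on $L^2$.
\item[(b)] If $q_j\in S(\mathfrak m_j)$, then $\Op_\varepsilon(q_1)\Op_\varepsilon(q_2)$ has the symbol $q_1q_2+\frac\varepsilon{2i}\{q_1,q_2\}$ modulo $\varepsilon^2S(\mathfrak m_1\mathfrak m_2)$. Here $\{q_1,q_2\}=\pt_sq_1\pt_\xi q_2-\pt_\xi q_1\pt_sq_2$, and $s$ is the dual variable. If one of two scalar symbols is a quadratic polynomial, the commutator has exactly the symbol $\frac\varepsilon i\{q_1,q_2\}$.
\item[(c)] If $q\in S(1)$ is Hermitian and $q\ge0$, then $\Op_\varepsilon(q)\ge-C\varepsilon$.
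\end{itemize}
Fact (c) holds for matrices as for scalars. Indeed, convolution with the standard Gaussian of width $\sqrt\varepsilon$ changes $q$ by an element of $\varepsilon S(1)$ and produces a nonnegative operator.

Fix $\sigma$, put $\zeta=\xi-\sigma$, and consider the frequencies
\[
\lambda_1=\tfrac12\kappa^2,\quad\lambda_2=-\tfrac12\kappa^2,\quad\lambda_3=-\zeta\kappa,\quad\lambda_4=-(\zeta+2\sigma)\kappa .
\]
On the resonant line \eqref{res} we have $\lambda_1=\lambda_3=2\zeta^2$, $\lambda_2=-2\zeta^2$ and $\lambda_4=2\zeta^2+4\sigma\zeta$. Since $\zeta\neq0$ on $\supp\chi$, we can fix $0<\delta\le\min_{\supp\chi}|\zeta|$ so that
\begin{equation}\label{gap}
|\kappa|\gtrsim1,\qquad|\lambda_j-\lambda_k|\gtrsim1\quad(j\in\{1,3\},\ k\in\{2,4\})
\end{equation}
whenever $\xi\in\supp\chi$ and $|\kappa+2\zeta|\le\delta$. Take a real $\psi\in C_0^\infty(-\delta,\delta)$ equal to $1$ near $0$. We write $\Op=\Op_{1/t}$, with dual variable $\kappa$, and put
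\[
\vartheta(\xi,\kappa)=\chi(\xi)\psi(\kappa+2\zeta),\qquad
\beta=\chi(\xi)-\vartheta(\xi,\kappa)-\vartheta(\xi,-\kappa).
\]
Since $M_\sigma$ is real,
\begin{equation}\label{split}
\chi M_\sigma=\Op(\beta)M_\sigma+2\re\Op(\vartheta)M_\sigma .
\end{equation}
The next two lemmas treat the two terms on the right.

\begin{lem}\label{nonres}
Let $b=-2\sigma\bar g\beta/(\kappa+2\zeta)$ and $Y=\Op(\beta)M_\sigma+h\re\Op(b)W$. Then $\|Y\|\lesssim Z$ and
\[
\|\Op(\beta)M_\sigma\|\le\|Y\|+C\|\mu^{1/2}w\|,\qquad\Big|\frac d{dt}\|Y\|^2\Big|\lesssim\cR Z .
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{nonres}]
The symbol $\beta$ vanishes near the line $\kappa+2\zeta=0$. Hence $b\in S(\langle\xi\rangle^{-2}\langle\kappa\rangle^{-1})$, and the first two bounds follow from (a).

The operator $\Op(\beta)$ is real, because $\beta$ is real and even in $\kappa$. We have $\pt_t\Op(q)=-t^{-1}\Op(\kappa\pt_\kappa q)$, and the symbols $\kappa\pt_\kappa\beta$, $\kappa\pt_\kappa b$ and $\{\beta,\zeta\kappa\}$ belong to $S(1)$. Therefore \eqref{Weq}, \eqref{Meq} and (b) give, modulo terms whose norm is $O(\cR)$,
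\begin{align*}
(\pt_t-i\zeta p)\Op(\beta)M_\sigma&=-h\re\Op(i\sigma\bar g\beta\kappa)W,\\
(\pt_t-i\zeta p)\,h\re\Op(b)W&=-h\re\Op\big(ib(\tfrac12\kappa^2+\zeta\kappa)\big)W.
\end{align*}
Here the composition errors are $O(ht^{-1}(\|W\|+\|pW\|))$. The terms $\theta pW$ and $hg(M_++M_-)$ contribute $O((ht^{-1}\log t+h^2)Z)$.

The two right hand sides cancel by the choice of $b$. Thus $\|\pt_tY-t^{-1}\zeta\pt_\xi Y\|\lesssim\cR$, and the last bound follows by integration by parts.
\end{proof}

\begin{lem}\label{reson}
There is a real quadratic form $I_\sigma^r(t)$ such that $|I^r_\sigma|\lesssim Z^2$ and
\[
\|\Op(\vartheta)M_\sigma\|^2\le CI^r_\sigma+ChZ^2,\qquad\frac{dI^r_\sigma}{dt}\ge-C\cR Z .
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{reson}]
\emph{Step 1: the system near the resonance.} Put
\[
\Psi=e^{it\zeta^2}\,(pW,\ p\overline W,\ M_\sigma,\ M_{-\sigma})^T,\qquad\text{so that}\quad\|\Psi\|\lesssim Z.
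\]
We now use $\Op_h$, with dual variable $s$. Since $p=\Op_h(hs)$ and $e^{it\zeta^2}pe^{-it\zeta^2}=p-2\zeta$, we substitute
\[
\kappa=hs-2\zeta
\]
in all symbols. In particular $\vartheta=\chi(\xi)\psi(hs)$. The covariance of the Weyl quantization under quadratic phases gives
\begin{equation}\label{cov}
\Op_h(\vartheta)\Psi_3=e^{it\zeta^2}\Op(\vartheta)M_\sigma .
\end{equation}
We apply $p$ to \eqref{Weq} and to its complex conjugate, and use $\re(i\bar gpW)=\frac i2(\bar gpW+gp\overline W)$ in \eqref{Meq}. This yields
\begin{equation}\label{sys}
i\pt_t\Psi=\Op_h(\cH)\Psi+R',\qquad\|\langle p\rangle^{-1}R'\|\lesssim\cR,
\end{equation}
where
\begin{gather*}
\cH=\operatorname{diag}(\lambda_1+\theta\kappa,\ \lambda_2+\theta\kappa,\ \lambda_3,\ \lambda_4)-\zeta^2+hB,\\
B=\begin{pmatrix}0&0&g\kappa&g\kappa\\0&0&-\bar g\kappa&-\bar g\kappa\\
\sigma\bar g/2&\sigma g/2&0&0\\-\sigma\bar g/2&-\sigma g/2&0&0\end{pmatrix}.
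\end{gather*}
With $\mathfrak m=\langle\xi\rangle^2\langle hs\rangle^2$ we have $\cH\in S(\mathfrak m)$ and $\pt_s\cH\in hS(\mathfrak m)$. We also note that
\begin{equation}\label{lam}
\begin{gathered}
\lambda_1-\lambda_3=\tfrac12h\kappa s,\\
\pt_\xi(\lambda_1-\zeta^2)=2\zeta-2hs,\qquad\pt_\xi(\lambda_3-\zeta^2)=2\zeta-hs .
\end{gathered}
\end{equation}
Thus the two resonant components cross the line $s=0$ at the same nonzero speed.

\emph{Step 2: the quadratic form.} On $\supp\vartheta$ we define
\[
G=g\,\frac{2\kappa-\sigma}{\kappa}\,\frac s{L^2+s^2},\qquad
\Omega=\exp\Big(-\Lambda\zeta\arctan\frac sL\Big).
\]
By \eqref{gap} we can fix $L\ge1$ so that $|G|\le1/2$. The constant $\Lambda$ is chosen below. Let $Q_0$ and $Q_1$ be the Hermitian $4\times4$ matrices whose only nonzero entries, up to Hermitian symmetry, are
\begin{gather*}
(Q_0)_{11}=(Q_0)_{33}=\Omega,\qquad(Q_0)_{13}=\Omega G,\\
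(Q_1)_{jk}=\frac{(Q_0B)_{jk}}{\lambda_j-\lambda_k}\qquad(j\in\{1,3\},\ k\in\{2,4\}).
\end{gather*}
Put
\[
Q=\vartheta^2(Q_0+hQ_1),\qquad I^r_\sigma=\langle\Op_h(Q)\Psi,\Psi\rangle .
\]
By \eqref{gap}, the symbols $Q$, $t\pt_tQ$ and $s\pt_sQ$ belong to $S(\mathfrak m^{-1})$. In particular $|I^r_\sigma|\lesssim Z^2$. On the components $1$ and $3$ we have $Q_0\ge\Omega/2$, and $\Omega$ is bounded below on $\supp\vartheta$. So (b) and (c) give
\[
\|\Op_h(\vartheta)\Psi_3\|^2\le CI^r_\sigma+ChZ^2 .
\]
In view of \eqref{cov}, this is the required lower bound.

\emph{Step 3: the derivative.} The operator $\pt_t\Op_h(Q)=\Op_h(\pt_tQ-\frac1{2t}s\pt_sQ)$ has norm $O(h^2)$, and $\Op_h(Q)\langle p\rangle$ is bounded. Hence \eqref{sys} and (b) yield
\begin{gather*}
\frac{dI^r_\sigma}{dt}=\langle\Op_h(\mathcal K)\Psi,\Psi\rangle+O(\cR Z),\\
\mathcal K=i(\cH^*Q-Q\cH)-\frac h2\big(\pt_\xi\cH^*\,\pt_sQ+\pt_sQ\,\pt_\xi\cH\big).
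\end{gather*}
The terms of the Poisson brackets containing $\pt_s\cH$ have been dropped, since they lie in $h^2S(1)$. We compute $\mathcal K$ modulo $h^2S(1)$, using $\theta=O(h^2\log t)$.

By \eqref{lam}, $\pt_s\vartheta=O(h)$ and the boundedness of $s\pt_sQ_0$, the second term of $\mathcal K$ equals $-2h\zeta\vartheta^2\pt_sQ_0$.

Next we consider the entries of $i(\cH^*Q-Q\cH)$. For $j\in\{1,3\}$ and $k\in\{2,4\}$, the $(j,k)$ entry is
\[
ih\vartheta^2\big((\lambda_j-\lambda_k)(Q_1)_{jk}-(Q_0B)_{jk}\big)=0 .
\]
The entries with both indices in $\{2,4\}$ lie in $h^2S(1)$. The $(1,1)$ and $(3,3)$ entries vanish, because $GB_{31}$ and $\overline GB_{13}$ are real. The $(1,3)$ entry is $i\vartheta^2\Omega$ times
\[
G(\tfrac12h\kappa s+\theta\kappa)+hg\Big(\frac\sigma2-\kappa\Big)
=-hg\Big(\kappa-\frac\sigma2\Big)\frac{L^2}{L^2+s^2}+\theta\kappa G .
\]
Therefore, modulo $h^2S(1)$, the symbol $\mathcal K$ equals the matrix $\mathcal K_0\in hS(1)$ which acts on the components $1$ and $3$ by
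\[
\mathcal K_0=\vartheta^2\Omega\left[\frac{2h\Lambda L\zeta^2}{L^2+s^2}
\begin{pmatrix}1&G\\\overline G&1\end{pmatrix}
+\begin{pmatrix}0&z\\\bar z&0\end{pmatrix}\right],
\]
where
\[
z=-ihg\Big(\kappa-\frac\sigma2\Big)\frac{L^2}{L^2+s^2}+i\theta\kappa G-2h\zeta\pt_sG .
\]
On $\supp\vartheta$ we have $|\pt_sG|\lesssim(L^2+s^2)^{-1}+h$ and
\[
|\theta\kappa G|\lesssim\frac{h^2\log t}{(L^2+s^2)^{1/2}}\le\frac h{L^2+s^2}+h^3(\log t)^2 .
\]
Hence $|z|\le C_1h(L^2+s^2)^{-1}+C_1h^2$, with $C_1$ independent of $\Lambda$. We choose $\Lambda$ so that $\Lambda L\zeta^2\ge C_1$ on $\supp\chi$. Then $\mathcal K_0\ge-Ch^2$. Applying (c) to $h^{-1}(\mathcal K_0+Ch^2)$, we obtain $\Op_h(\mathcal K_0)\ge-C'h^2$. Since $h^2=t^{-1}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{acoustic}]
By $\omega+\chi\ge1$ and \eqref{split},
\[
\|m_\sigma\|\le\|\omega m_\sigma\|+\|\Op(\beta)M_\sigma\|+2\|\Op(\vartheta)M_\sigma\| .
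\]
By Lemmas \ref{local}, \ref{nonres} and \ref{reson}, a large multiple of $\|\omega m_\sigma\|^2+\|Y\|^2+I_\sigma^r$ has the required properties.
\end{proof}

\section{Construction of modified wave operators}

In this section we prove Theorems \ref{main} and \ref{uniq}. It is essential that the exponent $C_0$ in Proposition \ref{stab} does not depend on $K$. Fix integers $K\ge K_0\ge C_0+5$. Constants may now depend on $K$. For a large integer $k$, let $\bu^k$ be the solution with $\bu^k(k)=\bU_K(k)$. It belongs to $C(\R;X^l)$ for every $l$.

We first estimate $\bu^k-\bU_K$ in $X^1$. Take $T\ge T_0$ so large that $\bU_K$ is admissible and $\|\bF\|_{X^1}\le t^{-K-1}$ for $t\ge T$. As long as $Z(t')\le(t')^{-2}$ for $t'\in[t,k]$, Proposition \ref{stab} gives $Z(t)\le C_0t^{-K}$. This is less than $t^{-2}/2$ if $T$ is large. By continuity the bound holds on all of $[T,k]$, and \eqref{Zb} yields
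\begin{equation}\label{X1}
\|\bu^k(t)-\bU_K(t)\|_{X^1}\lesssim\epsilon(t):=t^{1/2-K},\qquad T\le t\le k .
\end{equation}

Next we estimate the $X^2$ norm. Write $\bu^k=(u,n_+,n_-)$, $v=u-U$ and $m_\sigma=n_\sigma-\cN_\sigma$, and put
\[
E_2=2\|v_t\|^2+\sum_\sigma\|\pt_xm_\sigma\|^2 .
\]
The functions $U$, $\cN_\sigma$ and their derivatives are bounded. From
\[
iv_t=-\tfrac12v_{xx}+nv+mU-F_0
\]
and \eqref{X1} we obtain $\|v_{xx}+2iv_t\|\lesssim\epsilon$. We differentiate this equation in $t$ and use $m_t=-\sum_\sigma(\sigma\pt_xm_\sigma+F_\sigma)$ to get
\[
\frac d{dt}\,2\|v_t\|^2=-4\sum_\sigma\sigma\int\pt_xm_\sigma\im(\bar v_tu)\,dx+O(\epsilon E_2^{1/2}).
\]
On the other hand, $\varrho=|u|^2-|U|^2$ satisfies
\[
\varrho_{xx}=2\re(\bar uv_{xx})+2|v_x|^2+4\re(\overline U_xv_x)+2\re(\bar vU_{xx}).
\]
Since $\|v_x\|_{L^4}^2\lesssim\epsilon(\epsilon+E_2^{1/2})$, it follows that
\[
\|\varrho_{xx}+4\im(\bar v_tu)\|\lesssim\epsilon(1+E_2^{1/2}).
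\]
Hence \eqref{meq} gives
\[
\frac d{dt}\|\pt_xm_\sigma\|^2=4\sigma\int\pt_xm_\sigma\im(\bar v_tu)\,dx+O\big(\epsilon(E_2^{1/2}+E_2)\big).
\]
The integrals cancel in $dE_2/dt$. Since $E_2(k)=2\|F_0(k)\|^2$, Gronwall's inequality gives $E_2(t)^{1/2}\lesssim t^{3/2-K}$. Using the equations once more, we conclude that
\begin{equation}\label{X2}
\|\bu^k-\bU_K\|_{X^2}+\|\pt_t(\bu^k-\bU_K)\|_{(L^2)^3}\lesssim t^{3/2-K},\qquad T\le t\le k,
\end{equation}
uniformly in $k$. After increasing $T$, each $\bu^k$ is therefore admissible on $[T,k]$, with zero residual.

Let $l>k$. We apply Proposition \ref{stab} on $[T,k]$ to the solution $\bu^k$ and the admissible triple $\bu^l$. The hypothesis on $Z$ follows from \eqref{X1} for large $T$, and we obtain
\[
\|\bu^k(T)-\bu^l(T)\|_{X^1}\lesssim k^{C_0+1/2-K}.
\]
So $\bu^k(T)$ converges in $X^1$. By \eqref{X2} the limit belongs to $X^2$. Let $\bu^{(K)}\in C(\R;X^2)$ be the solution with this value at $t=T$. By Lemma \ref{wp} and weak lower semicontinuity,
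\begin{equation}\label{lim}
\|\bu^{(K)}(t)-\bU_K(t)\|_{X^2}\lesssim t^{3/2-K},\qquad t\ge T .
\end{equation}
By the equations, the time derivative of the difference obeys the same bound in $(L^2)^3$. Thus $\bu^{(K)}$ is admissible for large $t$, with zero residual.

We now prove uniqueness. Put $\bu=\bu^{(K_0)}$, and let $\bu'\in C(\R;X^1)$ be any solution with
\begin{equation}\label{class}
\|\bu'(t)-\bU_{K_0}(t)\|_{X^1}=O(t^{3/2-K_0}).
\end{equation}
We apply Proposition \ref{stab} to the solution $\bu'$ and the admissible triple $\bu$. For large $t_1$ it gives
\[
Z(t_1)\lesssim t_2^{C_0+3/2-K_0}\to0\qquad(t_2\to\infty).
\]
Hence $\bu'=\bu$.

By \eqref{diffK} and \eqref{lim}, every $\bu^{(K)}$ with $K\ge K_0$ satisfies \eqref{class}, so it coincides with $\bu$. Given any $K\ge0$, we use \eqref{lim} with an index $K'\ge\max(K_0,K+3)$ together with \eqref{diffK}. This gives $\|\bu-\bU_K\|_{X^2}=O(t^{-K-1+})$ and proves Theorem \ref{uniq}. Theorem \ref{main} is the case $K=0$. Its $L^\infty$ bound follows from the remark after \eqref{diffK} and the Sobolev embedding. \qed

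\section{Appendix}

Here we derive \eqref{id}. Let
\[
E_{00}=\int\big(\tfrac12|w_x|^2+V|w|^2+m\varrho\big)dx,\qquad\mathcal Aw=cw_x+\tfrac12c_xw .
\]
By \eqref{weq} we have $w_t=-\mathcal Aw-iJ-if_0$. Therefore
\begin{align*}
\frac{dE_{00}}{dt}&=2\re\int\bar Jw_t\,dx+\int\big[V_t|w|^2+m_t\varrho+2m\re(\bar A_tw)\big]dx,\\
2\re\int\bar Jw_t\,dx&=-2\re\int\bar J\mathcal Aw\,dx+2\im\int\bar Jf_0\,dx .
\end{align*}
The three terms of $J$ give, after integration by parts,
\begin{align*}
\re\int\bar w_{xx}\mathcal Aw\,dx&=\int\big[-c_x|w_x|^2+\tfrac14c_{xxx}|w|^2\big]dx,\\
-2\re\int(V+m)\bar w\mathcal Aw\,dx&=\int c(V_x+m_x)|w|^2dx,\\
-2\re\int m\bar A\mathcal Aw\,dx&=\int\big[2cm_x\re(\bar Aw)+2m\re(w\mathcal A\bar A)\big]dx .
\end{align*}
Hence
\begin{align*}
\frac{dE_{00}}{dt}=\int\Big[&-c_x|w_x|^2+(\tfrac14c_{xxx}+\cD V)|w|^2+(\cD m)\varrho\\
&+2m\re\big(w(\cD+\tfrac12c_x)\bar A\big)+2\im(\bar Jf_0)\Big]dx .
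\end{align*}
When we add the two equations \eqref{meq}, the terms $\varrho_x$ cancel. So $\cD m=\sum_\sigma((c-\sigma)\pt_xm_\sigma+f_\sigma)$, and
\[
\int(\cD m)\varrho\,dx=\int\Big[-c_xm\varrho+\sum_\sigma\big(f_\sigma\varrho-(c-\sigma)m_\sigma\varrho_x\big)\Big]dx .
\]
Finally, \eqref{meq} gives
\begin{align*}
\frac d{dt}\int(1-\sigma c)m_\sigma^2dx=\int\big[&-(\sigma c_t+c_x)m_\sigma^2+(c-\sigma)m_\sigma\varrho_x\\
&+2(1-\sigma c)m_\sigma f_\sigma\big]dx .
\end{align*}
The terms containing $m_\sigma\varrho_x$ cancel in the sum, and we obtain \eqref{id}. \qed

\end{document}
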